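\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,stmaryrd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\q}{\bm{q}}

\begin{document}

\title[Terminal Velocity of a Point Mass in a 1D Viscous Compressible Fluid]{Approach to Terminal Velocity of a Point Mass Driven through a One-Dimensional Viscous Compressible Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point mass is pushed by a constant force through a one-dimensional viscous compressible fluid with pressure $p(v)=v^{-\gamma}$, $\gamma\geq1$. For initial data of any size, and for every force below the cavitation threshold (every force if $\gamma=1$), we prove that its velocity $V(t)$ converges to a terminal velocity $V_\infty$. For localized data, again of any size, we find the law of approach: $V(t)$ behaves like $V_\infty-K/t$ in mean square, and the position is $V_\infty t-K\log t+h_\infty+o(1)$. The constant $K>0$ is explicit. It is proportional to the viscosity and independent of the mass and of the initial data. The approach is thus slower than the decay $t^{-3/2}$ known for small data in the absence of a force. The delay is caused by sound emitted from the rarefaction wave behind the point mass. The main tools are a relative entropy with a continuum of shifts and a conformal energy adapted to the reflection of sound at the shock wave ahead of the point mass.
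\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our starting point is a theorem of Koike~\cite{K21}. A point mass moves freely in a one-dimensional viscous compressible barotropic fluid which is at rest at infinity. If the initial disturbance is small and localized, then the velocity of the point mass is $O(t^{-3/2})$, and so its position converges.

That work grew out of the kinetic theory of friction. The basic problem of that theory, studied by Caprino, Marchioro and Pulvirenti~\cite{CMP06}, concerns a body pushed through a gas by a \emph{constant force}. Does it reach a terminal velocity $V_\infty$, and how fast? For a disk in a collisionless gas in dimension $d$, with initial velocity close to $V_\infty$, they found the rate $t^{-(d+2)}$.

In this paper, we answer the same question for the one-dimensional viscous fluid, with no smallness assumption on the data and for every force that does not cause cavitation. We prove that the terminal velocity is always reached and that, for localized data, the position of the point mass satisfies
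\[
 h(t)=V_\infty t-K\log t+h_\infty+o(1)
\]
with an explicit constant $K>0$. In particular, the point mass falls arbitrarily far behind a body that moves with the terminal velocity.

The mechanism is as follows. The point mass sends a shock wave forward and a rarefaction wave backward. Because of viscosity, the rarefaction wave emits sound of amplitude $1/t$. This sound catches up with the point mass and then bounces between the point mass and the shock. The constant $K$ accounts for the emission and for all the reflections.

There are two difficulties. First, both waves may be strong, and the initial data are far from the final wave pattern even if everything is initially at rest. The entropy that controls a strong shock is not dissipated at the point mass, where the pressure jumps. Second, the effect that we want to compute is much smaller than the viscous corrections at the edges of the rarefaction wave, which are of order $t^{-1/2}$. We therefore have to separate the two families of sound waves, and we cannot start from a perturbation of Green's function as in~\cite{K21}.

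The rest of this section contains the formulation, the main theorems and a discussion of related works. Convergence to the terminal velocity is proved in Section~\ref{S2}, and the law of approach in Section~\ref{S3}.

\subsection{Motion of a Point Mass under a Constant Force}
We use the Lagrangian mass coordinate $x$, measured from the point mass. Let $\R_*=\R\setminus\{0\}$ and $\jump{f}=f(+0)-f(-0)$. The specific volume $v$, the fluid velocity $u$ and the velocity $V=h'$ of the point mass satisfy
\begin{equation}\label{sys}
\begin{dcases}
 v_t-u_x=0,\quad u_t+p(v)_x=\nu(u_x/v)_x, & x\in\R_*,\ t>0,\\
 u(\pm0,t)=V(t), & t>0,\\
 mV'(t)=\jump{-p(v)+\nu u_x/v}+F, & t>0,\\
 (v,u)(x,0)=(v_0,u_0)(x),\quad V(0)=V_0.
\end{dcases}
\end{equation}
The viscosity $\nu$, the mass $m$ and the force $F$ are positive constants, and $p(v)=v^{-\gamma}$ with $\gamma\geq1$. The state at infinity is $(v,u)=(1,0)$. Put
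\[
 c(v)=\sqrt{-p'(v)},\qquad c_0=c(1)=\sqrt\gamma,\qquad \Lambda(v)=\int_1^vc(\eta)\,d\eta .
\]

The terminal velocity $V_\infty>0$, the specific volumes $v_L>1>v_R$ on the two sides of the point mass, and the shock speed $s$ are determined by
\begin{equation}\label{RH}
 V_\infty=\Lambda(v_L)=s(1-v_R)=\frac{p_R-1}{s},\qquad p_R-p_L=F .
\end{equation}
Here $p_L=p(v_L)$, $c_L=c(v_L)$, and similarly for $R$. As $V_\infty$ increases from $0$ to $\Lambda(\infty)$, the difference $p_R-p_L$ increases from $0$ to a limit $F_*$. Thus \eqref{RH} has a unique solution for $0<F<F_*$, and
\[
 0<c_L<c_0<s<c_R .
\]
If $\gamma=1$, then $F_*=\infty$. If $\gamma>1$, then $F_*$ is the force at which an inviscid fluid separates from the rear of the point mass. For $\gamma=7/5$, it corresponds to Mach number $V_\infty/c_0=5$.

The rarefaction wave $(v^r,u^r)(x/t)$ is defined by
\[
 c(v^r(x/t))=\max\{c_L,\min\{c_0,-x/t\}\},\qquad u^r=\Lambda(v^r).
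\]
The viscous shock profile $(v^s,u^s)$ is defined by
\begin{equation}\label{profile}
 \nu(\log v^s)'=s(1-v^s)-\frac{p(v^s)-1}{s},\qquad p(v^s(0))=\sqrt{p_R},\qquad u^s=s(1-v^s).
\end{equation}
The function $v^s$ increases from $v_R$ to $1$ and approaches these limits exponentially.

\subsection{Main Theorems}
Our first theorem says that the terminal velocity is always reached.

\begin{theorem}\label{T1}
Let $0<F<F_*$. Let $v_0-1\in H^2(\R_*)$, $\inf v_0>0$, $u_0\in H^1(\R)$ and $V_0=u_0(0)$. Then \eqref{sys} has a unique global solution with $v>0$ and
\begin{gather*}
 v-1\in C([0,\infty);H^2(\R_*)),\qquad V\in H^1_{\rm loc}([0,\infty)),\\
 u\in C([0,\infty);H^1(\R))\cap L^2_{\rm loc}([0,\infty);H^2(\R_*)).
\end{gather*}
The functions $v$ and $1/v$ are bounded, and $V(t)\to V_\infty$ as $t\to\infty$. Moreover, there is a function $\xi(t)=st+o(\sqrt t)$ with $\xi'(t)\to s$ such that
\begin{equation}\label{conv}
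 \sup_{x<0}|(v,u)(x,t)-(v^r,u^r)(x/t)|+\sup_{x>0}|(v,u)(x,t)-(v^s,u^s)(x-\xi(t))|\to0 .
\end{equation}
\end{theorem}

To state the law of approach, which is our main result, let
\begin{equation}\label{K}
 K=\frac{2\nu}{\gamma+1}\cdot\frac{1-\sqrt{c_L/c_0}}{c_L+s}>0 .
\end{equation}

\begin{theorem}\label{T2}
In addition to the assumptions of Theorem~\ref{T1}, suppose that $x(v_0-1)$, $xv_0'$ and $xu_0$ belong to $L^2(\R_*)$. Then for every $\eps>0$ there is $C>0$ such that, for $T\geq1$,
\begin{equation}\label{law}
 |V(T)-V_\infty|\leq CT^{-1+\eps},\qquad
 \int_T^\infty\Big|V(t)-V_\infty+\frac Kt\Big|^2dt\leq CT^{-3/2+\eps}.
\end{equation}
\end{theorem}

Since $\int_T^\infty(K/t)^2dt=K^2/T$, the second estimate identifies $-K/t$ as the leading term of $V-V_\infty$.

\begin{corollary}\label{C1}
Under the assumptions of Theorem~\ref{T2}, there is $h_\infty\in\R$ such that, for every $\eps>0$,
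\[
 h(t)=V_\infty t-K\log t+h_\infty+O(t^{-1/4+\eps}).
\]
\end{corollary}

\begin{proof}
The Cauchy--Schwarz inequality on the intervals $[2^jT,2^{j+1}T]$ gives $\int_T^\infty|V-V_\infty+K/t|\,dt\leq CT^{-1/4+\eps}$.
\end{proof}

\begin{remark}
The theorems cover the case $(v_0,u_0,V_0)=(1,0,0)$, in which the force is switched on in a fluid at rest. When $F=0$, the coefficient of the leading term depends on the data and may vanish~\cite{K20}. Here the rate cannot be improved for \emph{any} localized data: by Corollary~\ref{C1}, $V-V_\infty$ is never $o(1/t)$.
\end{remark}

\begin{remark}
Formula \eqref{K} has a simple heuristic explanation. Let $\delta V$ and $\delta p$ be the deviations of the velocity and the pressure at the point mass. The sound that arrives from the rarefaction wave prescribes
\[
 \delta V+\frac{\delta p}{c_L}=-\frac{2\nu(1-\sqrt{c_L/c_0})}{(\gamma+1)c_Lt};
\]
see \eqref{zbar}. For a signal proportional to $1/t$, the reflections between the point mass and the shock add up to the relation $\delta p=s\,\delta V$. These two equations give $\delta V=-K/t$.
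\end{remark}

\begin{remark}
We do not treat $F\geq F_*$. Also, the leading term of the velocity is identified in mean square, and we do not prove that $t(V_\infty-V(t))$ converges pointwise. The expansion of the position is pointwise.
\end{remark}

Let us outline the proofs. For the shock, we use a weighted relative entropy in which every level set of the weight has its own shift. With a suitable penalty on the shape of the weight, this is an exact Lyapunov functional (Lemma~\ref{Lshock}). We join it to the physical energy near the point mass across a slowly expanding zone, and obtain Theorem~\ref{T1}. For Theorem~\ref{T2}, we show that the incoming sound differs from an explicit wave by an error whose energy is \emph{cubic} in the energy that remains to be dissipated (Lemma~\ref{LZ} and Proposition~\ref{Pcubic}). A conformal energy carries this bound across the point mass and the shock (Lemma~\ref{Lconf}). Finally, an $L^1$-type estimate for the other family of waves turns the cubic gain into a decay rate.

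\subsection{Relation to Other Works}
The long-time behavior of a point mass on the line was determined by V\'azquez and Zuazua~\cite{VZ03} for the Burgers fluid. Koike treated the compressible fluid in~\cite{K21,K20,K22}, for small data and without a force. It is pointed out in~\cite{K20} that convergence rates in the unbounded domain were available only for small solutions. In a bounded tube, large solutions were studied by Shelukhin~\cite{Sh77}, by Maity, Takahashi and Tucsnak~\cite{MTT17}, and, with a constant force, by Lequeurre~\cite{Le20}. There is no terminal motion in that setting. Liu~\cite{Liu78} studied the inviscid free piston. For kinetic models, see~\cite{CMP06,ACMP08} for the collisionless gas, \cite{TA14} for computations with collisions, and~\cite{CDL26} for the Boltzmann equation in a bounded interval.

Without a point mass, Matsumura and Nishihara~\cite{MN92} proved the global stability of rarefaction waves. Kang, Vasseur and Wang~\cite{KVW23} proved the stability of a weak shock combined with a rarefaction wave under small perturbations; see~\cite{Ch26} for decay rates toward composite waves. The stability of a single shock of arbitrary strength is the subject of the recent preprints~\cite{A26,B26}. We do not use these preprints, and we claim no novelty for the stability of a single shock. Logarithmic effects of viscous rarefaction waves are known from the work of Szepessy and Zumbrun~\cite{SZ96}. We know of no earlier result on the approach to terminal velocity for \eqref{sys}, even for small forces and small data.

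Several of our tools come from elsewhere. The effective velocity goes back to Kanel'~\cite{Ka68}, and the representation of $v$ in Lemma~\ref{Lbounds} to Kazhikhov and Shelukhin~\cite{KS77}. Lemma~\ref{Lshock} builds on the weighted relative entropy with a shift of Kang and Vasseur~\cite{KV21}. The energy in Lemma~\ref{Lconf} combines the antiderivative estimate for shocks~\cite{MN85}, in the form given by Vasseur and Yao~\cite{VY16}, with the conformal multiplier of Morawetz~\cite{Mo62}. The decay argument uses Nash's inequality~\cite{Na58}.

\section{Global Existence and Convergence to the Terminal Velocity}\label{S2}
By rescaling $x$, $t$ and $m$, we assume from now on that $\nu=1$. Constants $C$ may depend on the parameters and on the initial data. We write $f\asymp g$ if $f/C\leq g\leq Cf$, and $\|\cdot\|$ for the $L^2$-norm in $x$. We often use the inequality $\|f\|_\infty^2\leq2\|f\|\|f_x\|$ on a half-line.

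\subsection{Global Existence Theorem}
Write $p=p(v)$ and $c=c(v)$, and put
\[
 g=\frac{u_x}v,\qquad r=\frac{v_x}v,\qquad \sigma=g-p,\qquad w=u-r,\qquad Q(v|\tilde v)=\int_{\tilde v}^v(p(\tilde v)-p(\eta))\,d\eta .
\]
Then
\begin{equation}\label{basic}
 v_t=vg,\qquad u_t=\sigma_x,\qquad r_t=g_x,\qquad w_t=-p_x=\gamma pr .
\end{equation}
Let $(\tilde v,\tilde u)$ be smooth and independent of $t$. With $\tilde p=p(\tilde v)$ and $S_0=-(u-\tilde u)\tilde p_x-(p-\tilde p)\tilde u_x$, we have
\begin{align}
 \big[\tfrac12(u-\tilde u)^2+Q(v|\tilde v)\big]_t+[(u-\tilde u)(p-\tilde p-g)]_x+vg^2&=S_0+g\tilde u_x,\label{enu}\\
 \big[\tfrac12(w-\tilde u)^2+Q(v|\tilde v)\big]_t+[(u-\tilde u)(p-\tilde p)]_x+\gamma pr^2&=S_0.\label{enw}
\end{align}

Local existence and uniqueness follow from the standard iteration (cf.~\cite{MTT17} and~\cite[Section~2.1]{K21}). One freezes $v$, solves the linear parabolic problem for $u$ in $L^2(dx+m\delta_0)$, and updates $v=v_0+\int_0^tu_x\,d\tau$. The existence time depends only on $\inf v_0$ and the $H^1$-norms of the data. The $H^2$-regularity of $v$ is propagated by the equation $w_t=\gamma p(u-w)$.

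\begin{lemma}\label{Lbounds}
Consider a solution on $[0,T)$, $T\leq\infty$. The following hold with $C$ depending on $M$ but not on $T$.
\begin{enumerate}
\item[(a)] If $\int_I(|u|+Q(v|1))\,dx\leq M$ for all $t$ and all unit intervals $I\subset\R_*$, then $1/C\leq v\leq C$.
\item[(b)] If also $\|u(t')-u(t)\|+\int_t^{t'}\|u_x\|^2d\tau\leq M$ for $t\leq t'\leq t+1$, then $\|r\|_{H^1(\R_*)}+\|g\|\leq C$ for all $t$, and $\|g_x\|+\|u_t\|\leq C$ for $t\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On each half-line, choose $\phi$ with $\phi_x=u$ and $\phi_t=\sigma$. Then $(v^\gamma e^{-\gamma\phi})_t=\gamma e^{-\gamma\phi}$. The oscillation of $\phi$ on $I$ is at most $M$. Integrating in $t$, we find that $v(x,t)/v(x',t)\leq C$ for $x,x'\in I$. Since $Q(v|1)\leq M$ at some point of $I$, the claim follows.

(b) On $[t,t+1]$, the function $k=r-(u-u(t))$ satisfies
\begin{equation}\label{relax}
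 k_t+\gamma pk=-\gamma p(u-u(t)).
\end{equation}
Hence $\|r(t')\|\leq e^{-(t'-t)/C}\|r(t)\|+C$, and $\|r\|$ is bounded. Next,
\[
 \frac12\frac d{dt}\int vg^2dx+\|u_t\|^2+mV'^2=(F-\jump p)V'-\int\Big(u_tp_x+\frac12vg^3\Big)dx .
\]
Since $g_x=u_t+p_x$, the right-hand side is at most $\frac12(\|u_t\|^2+mV'^2)+C(1+\|g\|^4)$. The uniform Gronwall lemma bounds $\|g\|$ and $\int_t^{t+1}(\|u_t\|^2+V'^2)\,d\tau$. Thus $u-u(t)$ is bounded in $H^1$. Now \eqref{relax} bounds $\|r\|_\infty$, and its $x$-derivative bounds $\|r_x\|$. Finally, $\sigma_t=u_{xt}/v+c^2u_x-g^2$. Using difference quotients in $t$, we get
\[
 \frac d{dt}(\|u_t\|^2+mV'^2)+\int\frac{u_{xt}^2}v\,dx\leq C(1+\|u_t\|^2),
\]
and the uniform Gronwall lemma applies again.
\end{proof}

The proof also shows that $u_{xt}$ and $r_{xt}=g_{xx}$ belong to $L^2_{\rm loc}((0,T);L^2(\R_*))$. This regularity suffices for all the calculations below.

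\begin{proposition}\label{Pexist}
The solution is global, and $v\leq C(1+t)^4$.
\end{proposition}

\begin{proof}
Let $V_1=V-\jump{\log v}/m$, so that $mV_1'=F-\jump p$. By \eqref{enu} and \eqref{enw},
\begin{align*}
 \frac d{dt}\Big[\int\big(\tfrac12u^2+Q(v|1)\big)dx+\tfrac m2V^2\Big]+\int vg^2dx&=FV,\\
 \frac d{dt}\Big[\int\big(\tfrac12w^2+Q(v|1)\big)dx+\tfrac m2V_1^2\Big]&\leq FV_1+\frac{\jump p\jump{\log v}}m\leq FV_1 .
\end{align*}
Both energies are therefore $O((1+t)^2)$. Lemma~\ref{Lbounds} applies on bounded time intervals, so the solution is global. The bound on $v$ follows from
$|\int_1^vQ(\eta|1)^{1/2}\eta^{-1}d\eta|\leq\|Q(v|1)^{1/2}\|\,\|r\|\leq C(1+t)^2$.
\end{proof}

\subsection{The Rarefaction Wave}
For large $t$, let $\bar c(\cdot,t)$ be the convolution of $c(v^r(\cdot/t))$ with $t^{-1/2}j(\cdot/\sqrt t)$, where $j\geq0$ is an even mollifier supported in $[-1,1]$. Define
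\[
 c(\bar v)=\bar c,\quad \bar u=\Lambda(\bar v),\quad \bar p=p(\bar v),\quad \bar g=\bar u_x/\bar v,\quad \bar r=\bar v_x/\bar v,\quad R=\bar u_x-\bar v_t .
\]
Outside the two strips $|x+c_0t|\leq\sqrt t$ and $|x+c_Lt|\leq\sqrt t$, we have $\bar v=v^r$ and $R=0$. In the strip around $x=-c_it$, $i\in\{0,L\}$, we have $\bar c=c_i+t^{-1/2}G_i((x+c_it)/\sqrt t)$ with $G_i$ smooth. Hence $R=O(t^{-3/2})$ and $R_x=O(t^{-2})$ there. It follows that
\begin{equation}\label{fan}
\begin{gathered}
 0\leq\bar u_x\leq C/t,\qquad \|\bar v_x\|^2+\|(R,\bar v_{xx})\|_{L^1}\leq C/t,\\
 \|(R,\bar v_{xx},\bar v_{xt},\bar v_x^2)\|\leq Ct^{-5/4},\qquad \|R_x\|\leq Ct^{-7/4}.
\end{gathered}
\end{equation}
On $x<0$, let $\q=(\varphi,\psi)=(v-\bar v,u-\bar u)$. Then
\begin{equation}\label{pert}
 \varphi_t=\psi_x+R,\qquad \psi_t=g_x-(p-\bar p)_x+\bar cR .
\end{equation}
With $p(v|\bar v)=p-\bar p+\bar c^2\varphi\geq\varphi^2/(Cv)$, these equations give
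\[
 \big[\tfrac12\psi^2+Q(v|\bar v)\big]_t+[\psi(p-\bar p-g+\bar g)]_x+\psi_x(g-\bar g)+\bar u_xp(v|\bar v)=\psi(\bar g_x+\bar cR)+\bar c^2\varphi R .
\]
Note that $g-\bar g=(\psi_x-\bar g\varphi)/v$ and $\bar g^2\leq C\bar u_x/t$. We can thus fix $t_0\geq2$ such that, for $t\geq t_0$, we have $\bar v=v_L$ near $x=0$ and
\begin{equation}\label{left}
 \big[\tfrac12\psi^2+Q(v|\bar v)\big]_t+[\psi(p-\bar p-g+\bar g)]_x+\frac{\psi_x^2}{2v}\leq\psi(\bar g_x+\bar cR)+\bar c^2\varphi R .
\end{equation}
Since $|\varphi|\leq C(Q^{1/2}+Q)$, the integral of the right-hand side is at most $Ct^{-5/4}(1+\int(\psi^2+Q(v|\bar v))dx)$.

\subsection{A Lyapunov Functional for the Shock}
Let $\ell=\log p_R$. For $0\leq y\leq\ell$, let $X(y,t)>0$ solve
\begin{equation}\label{flow}
 X_t=se^{-y}p(v(X,t)),
\end{equation}
starting at some time from $X=x_0+\ell-y$ with $x_0>0$. The function $n=-X_y$ satisfies $n_t=se^{-y}(p_xn+p)$, so it stays positive. Let $y(x,t)$ be the inverse function of $X(\cdot,t)$, extended by $\ell$ on the left and by $0$ on the right. On $x>0$, put
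\[
 \tilde p=e^y,\quad \tilde v=e^{-y/\gamma},\quad \tilde w=\frac{\tilde p-1}s,\quad \rho=\frac p{\tilde p},\quad a(y)=s(1-\tilde v)-\tilde w .
\]
By \eqref{flow}, $y_t+s\rho y_x=0$ and $n_t=s\rho_xn$. The function $a$ is strictly concave and vanishes at $0$ and $\ell$, so $a\asymp y(\ell-y)$. Define
\[
 N=\frac{\frac12(w-\tilde w)^2+Q(v|\tilde v)}{\tilde p},\qquad
 \Pi=\frac1{\gamma s}\int_0^\ell\big(\gamma an-1-\log(\gamma an)\big)\,dy\geq0 .
\]

\begin{lemma}\label{Lshock}
Let $S_1=\rho_x(a(y)+y_x/\gamma)$. Then $\Pi'=\int_0^\infty S_1\,dx$ and
\begin{equation}\label{shock}
 N_t+[(\rho-1)(u-\tilde w-a(y))]_x+\frac{\rho_x^2}{\gamma\rho}+\frac{s\tilde v}\gamma|y_x|(\sqrt\rho-1)^2\leq-S_1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Pi'=\int_0^\ell(an-1/\gamma)\rho_x\,dy$. The first claim follows since $|dx|=n\,dy$ and $y_x=-1/n$.

Let $k=s(w-\tilde w)/\tilde p$ and $l(\rho)=\int_1^\rho\eta^{-1/\gamma}d\eta$. As a function of $(w,v,y)$, $N$ has the derivatives
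\[
 N_w=\frac ks,\qquad N_v=1-\rho,\qquad N_y=-\frac{\tilde p}{s^2}\Big(k+\frac{k^2}2\Big)-\frac{\tilde v}\gamma l(\rho).
\]
Since $w_t=-(\tilde p\rho)_x$ and $u-\tilde w=\tilde pk/s+r$,
\[
 N_ww_t+N_vv_t+[(\rho-1)(u-\tilde w)]_x=\rho_xr-\frac{\tilde py_x}s(k\rho+\rho-1).
\]
Add $N_yy_t=-s\rho y_xN_y$ and use $a'=s\tilde v/\gamma-\tilde p/s$. We obtain
\[
 N_t+[(\rho-1)(u-\tilde w)]_x=\rho_xr+(\rho-1)a(y)_x+y_x\Big[\frac{\tilde p\rho k^2}{2s}+\frac{s\tilde v}\gamma(\rho l(\rho)-\rho+1)\Big].
\]
Now \eqref{shock} follows from $y_x\leq0$, $r=-(\rho_x/\rho+y_x)/\gamma$ and
$\rho l(\rho)-\rho+1\geq\rho\log\rho-\rho+1\geq(\sqrt\rho-1)^2$.
\end{proof}

We take $\xi(t)=X(\ell/2,t)$ as the position of the shock. Then
\begin{equation}\label{tight}
 \int_0^\infty|y-\ell\bm1_{x<\xi}|\,dx=\int_0^\infty|x-\xi||y_x|\,dx=\int_0^\ell|X-\xi|\,dy\leq C\int_0^\ell an\,dy\leq C(1+\Pi).
\end{equation}

\subsection{Global Energy Estimate}
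Near the point mass, we must replace $w$ by $u$. Fix a nonincreasing function $\theta_0\in C^2(\R)$ with $\theta_0=1$ on $(-\infty,0]$, $\theta_0=0$ on $[1,\infty)$ and
\begin{equation}\label{theta}
 \theta_0'^2+\theta_0''^2\leq C(1-\theta_0)\theta_0^{2-1/\gamma}.
\end{equation}
It suffices that $0<\theta_0<1$ on $(0,1)$ and that $\theta_0$ approach its limits like a high power. For a large constant $L_0$, let
\[
 L(t)=L_0+L_0^{-3/4}(t-t_0),\qquad \theta=\theta_0(x/L(t)),\qquad \chi=1-\theta .
\]
Put $\hat u=u-V_\infty$, $\hat w=w-V_\infty$, and
\begin{align*}
 \cH&=1+\int_{-\infty}^0\big(\tfrac12\psi^2+Q(v|\bar v)\big)dx+\tfrac m2(V-V_\infty)^2+\int_0^\infty\big(p_RN+\tfrac12\theta(\hat u^2-\hat w^2)\big)dx+p_R\Pi,\\
 D&=\int_{-\infty}^0\frac{\psi_x^2}v\,dx+\int_0^\infty\Big(\theta vg^2+\chi\frac{\rho_x^2}\rho+|y_x|(\sqrt\rho-1)^2\Big)dx .
\end{align*}
We use these quantities only while $X(\ell,t)\geq L(t)$. On $0<x<L$, the integrand of $\cH$ is then $\frac12\theta\hat u^2+\frac12\chi\hat w^2+Q(v|v_R)$.

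The set $\{\rho>k\}$ has measure at most $C\cH/q_k$, where $q_k\to\infty$ as $k\to\infty$. The set $\{\rho<1/2\}$ has measure at most $C\cH$. Integrate $(\sqrt\rho)_x$ to the right, from a point of one of these sets to the first point outside it. Since $\chi$ is nondecreasing, we get, for $k\geq2$,
\begin{gather}
 \sup_{x>0}\chi\rho\leq2k+C\cH D/q_k,\label{rhoup}\\
 \cH D\geq1/C\quad\text{if }\rho<1/4\text{ at a point where }\chi\geq1/3.\label{rholow}
\end{gather}

\begin{proposition}\label{Penergy}
We can choose $L_0$ and a solution of \eqref{flow} on some interval $[T,\infty)$ such that $X(\ell,t)\geq L(t)$, $\cH$ is bounded and $D\in L^1(T,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a differential inequality.} We have $\frac12(\hat u^2-\hat w^2)=\hat ur-\frac12r^2$ and
\[
 \tfrac12(\hat u^2-\hat w^2)_t=(\hat ug)_x-vg^2+\gamma pr^2 .
\]
On $0<x<L$, we also have $\gamma pr^2=p_R\rho_x^2/(\gamma\rho)$. Combine this with \eqref{left} and Lemma~\ref{Lshock}. The terms at $x=0$ cancel because $p_R-p_L=F$. Since $\theta_t\geq0$, we obtain
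\[
 \cH'+D/C\leq Ct^{-5/4}\cH+\int_0^L(\chi_x\hat ug+\theta_t\hat ur)\,dx .
\]
By \eqref{theta}, $\chi_x^2/(\theta v)\leq CL^{-2}\chi\theta^{1-1/\gamma}p^{1/\gamma}\leq CL^{-2}\chi(\theta+p)$. Also $\hat u^2\leq4(\theta\hat u^2+\chi\hat w^2)+2r^2$. Hence, for any $\eta>0$,
\[
 \int_0^L|\chi_x\hat ug|\,dx\leq(\eta+C_\eta L^{-2})D+C_\eta L^{-2}(1+\sup\chi\rho)\cH .
\]
Next, $\int\theta_t\hat ur\,dx=-\int(\theta_tvg+\theta_{tx}\hat u)\log(v/v_R)\,dx$, where $\theta_t^2\leq C(L'/L)^2\theta$ and $\theta_{tx}^2\leq CL^{-4}\chi\theta$. We have $\log^2(v/v_R)\leq C(1+\rho)Q(v|v_R)$. By Proposition~\ref{Pexist}, we also have $v\log^2(v/v_R)\leq C(\log t)^2Q(v|v_R)$. Young's inequality therefore gives, for large $L_0$,
\[
 \cH'+D/C\leq C\big[t^{-5/4}+(L'/L)^2(\log t)^2+L^{-2}(1+\sup\chi\rho)\big]\cH .
\]
Suppose that $\cH\leq ML_0$. We use \eqref{rhoup} with $k=k(M)$ so large that the term containing $D$ is absorbed. The integrals of $L^{-2}$ and $(L'/L)^2(\log t)^2$ over $(t_0,\infty)$ tend to zero as $L_0\to\infty$. Thus, if $L_0$ is large depending on $M$, then
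\begin{equation}\label{gron}
 \cH(t)+\int_{t_1}^tD\,d\tau\leq C_1\cH(t_1)
\end{equation}
as long as $\cH\leq ML_0$ and $X(\ell,\cdot)\geq L$ on $[t_1,t]$. The constant $C_1$ is independent of $M$ and $L_0$.

\emph{Step 2: the initial stage.} Start \eqref{flow} at $t_0$ with $x_0=2L_0$, and let $T=t_0+L_0^{7/4}$. Then $\cH(t_0)\leq C_2L_0$, and $X\geq2L_0\geq L$ on $[t_0,T]$. If $M>C_1C_2$, then \eqref{gron} holds on $[t_0,T]$ by continuity. The mean $\bar X=\ell^{-1}\int_0^\ell X\,dy$ satisfies
\begin{equation}\label{mean}
 \bar X'=\frac s\ell\int_0^\infty\rho|y_x|\,dx\geq\frac s2-CD .
\end{equation}
By \eqref{tight}, it follows that $\xi(T)\geq sL_0^{7/4}/3$ for large $L_0$.

\emph{Step 3: restarting the weight.} At time $T$, restart \eqref{flow} with $x_0$ equal to this value of $\xi(T)$. For $v_1,v_2\in[v_R,1]$, we have $Q(v|v_1)\leq C(Q(v|v_2)+|v_1-v_2|^2)$. Hence, by \eqref{tight}, the restart multiplies $\cH$ by at most a constant $C_3\geq1$ independent of $L_0$. Take $M=2C_1^2C_2C_3$. As long as \eqref{gron} holds with $t_1=T$, we have $\cH\leq ML_0/2$. By \eqref{rholow}, $X_t(\ell,t)\geq\max\{0,s/4-C\cH D\}$, and so
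\[
 X(\ell,t)\geq\tfrac s3L_0^{7/4}+\big(\tfrac s4(t-T)-CM^2L_0^2\big)_+ .
\]
For large $L_0$, this exceeds $L(t)=2L_0+L_0^{-3/4}(t-T)$ for all $t\geq T$. By continuity, \eqref{gron} holds on $[T,\infty)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
We first verify the assumptions of Lemma~\ref{Lbounds} on $[0,\infty)$. By \eqref{rhoup}, $p\leq C(1+D)$ where $\chi\geq1/3$. In particular, $\xi$ moves a bounded distance in unit time. Fix a large $\tau$. Let $(\tilde v,\tilde u)(x)$ now be a fixed smooth transition from $(v_R,V_\infty)$ to $(1,0)$ on $[\xi(\tau),\xi(\tau)+1]$. Let $\zeta(x)$ rise smoothly from $0$ to $1$ on a unit interval on which $1/3\leq\chi\leq2/3$ for $\tau\leq t\leq\tau+1$.

Multiply \eqref{enw} by $\zeta$. The resulting energy is bounded on $[\tau,\tau+1]$, by Proposition~\ref{Penergy} and \eqref{tight}. The terms $S_0$ and $\zeta_x(u-\tilde u)(p-\tilde p)$ are supported in two unit intervals. In them, write $u=w+r$ and integrate $r=(\log v)_x$ and $pr=-p_x/\gamma$ by parts. Their integrals are then at most $C(1+D)$. Hence $\int_\tau^{\tau+1}\int\zeta pr^2\,dxdt\leq C$.

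Since $D\in L^1$, there is $\tau'\in[\tau,\tau+1]$ at which $\int\zeta pr^2dx\leq C$ and $D$ is small. By \eqref{rholow}, $p\geq1/4$ on the support of $\zeta$ at that time. Therefore $\|u(\tau')-\tilde u\|_{L^2(0,\infty)}\leq C$. Now add \eqref{enu} on $x>0$, \eqref{left} on $x<0$, and the equation for $\frac m2(V-V_\infty)^2$. The sum $\mathcal P$ of the three energies satisfies
\[
 \mathcal P'+\frac12\int_0^\infty vg^2dx+\frac12\int_{-\infty}^0\frac{\psi_x^2}v\,dx\leq C(1+D+\mathcal P).
\]
So $\mathcal P$ and the time integral of the dissipation are bounded on $[\tau+1,\tau+3]$, uniformly in $\tau$. Both parts of Lemma~\ref{Lbounds} apply. For large $t$, we obtain $v\asymp1$ and
\begin{equation}\label{unif}
 \|\q\|+\|(v,u)-(v^s,u^s)(\cdot-\xi)\|_{L^2(0,\infty)}+\|(r,g)\|_{H^1(\R_*)}+\|u_t\|\leq C .
\end{equation}
The identity in \eqref{mean} now gives $|\bar X'-s|^2\leq CD$, so $\xi=st+o(\sqrt t)$. Moreover,
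\begin{equation}\label{rho1}
 \sup_{\chi\geq1/3}|\rho-1|^4\leq CD .
\end{equation}
The function $\xi'=s\rho(\xi,t)=sp(v(\xi,t))/\sqrt{p_R}$ is uniformly continuous, so it tends to $s$.

To prove \eqref{conv}, take $t_n\to\infty$ and points $x_n$. By \eqref{unif}, a subsequence of the translates of $(v,u)$ by $(x_n,t_n)$ converges locally uniformly, together with the first $x$-derivatives. (If $x_n$ is bounded, we translate only in time and argue on each half-line.) The limit solves the fluid equations. At each time, it differs by an $L^2$ function from the corresponding limit of the wave pattern.

If $\theta(x_n,t_n)\geq1/2$, which includes $x_n<0$, the limit of the wave pattern is constant. Since $D\in L^1$, the limit solution has $u_x=0$. Thus $u$ equals the constant of the pattern. Then $p_x=0$, and the same is true of $v$.

If $\chi(x_n,t_n)\geq1/2$, we use \eqref{rho1} and $\|y_x\|_{L^1}=\ell$ to pass to the limit in $y_t+s\rho y_x=0$, where $y=\log p-\log\rho$. This gives $v_t+sv_x=0$. Hence $u+sv$ is independent of $x$, and it equals $s$ by the $L^2$ condition. Then $\sigma-s^2v$ is independent of $x$, and the $L^2$ condition shows that $v$ solves the differential equation in \eqref{profile}. Its solutions are monotone. If $|x_n-\xi(t_n)|\to\infty$, the limit is therefore the appropriate constant. Otherwise it is a translate of $v^s$, and the translation is fixed by $p(v(\xi,t))\to\sqrt{p_R}$.

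This proves \eqref{conv}, and in particular $V\to V_\infty$. \qed

\smallskip
The argument also gives uniform convergence of the derivatives:
\begin{equation}\label{convx}
 \sup_{x<0}|(v_x,u_x)|+\sup_{x>0}|(v_x,u_x)-(v^s,u^s)'(x-\xi)|\to0 .
\end{equation}

\section{Decay Estimates of Solutions}\label{S3}
In this section, we prove Theorem~\ref{T2}.

\subsection{Preliminaries}
We work on $t\geq T_0$ with $T_0$ large. The symbol $o(1)$ denotes a quantity that tends to zero as $t\to\infty$, uniformly in $x$. The symbol $\lambda=\lambda(t)$ denotes a nonnegative function in $L^1(T_0,\infty)$, which may change from line to line.

Let $\Delta_a=\{x<-ac_Lt\}$. For $a>a'>0$, a \emph{cutoff between $a$ and $a'$} is a smooth nonincreasing function $\zeta$ of $x/t$, equal to $1$ on $\Delta_a$ and to $0$ outside $\Delta_{a'}$. It satisfies $\zeta_t\leq0$ and $|\zeta_t|+|\zeta_x|\leq C/t$. Put
\[
 E_0=\|\q\|_{L^2(\Delta_{1/4})}^2,\qquad E_1=\|\q_x\|_{L^2(\Delta_{1/4})}^2,\qquad
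 \cS=\frac{E_1}t+\frac{E_0+\lambda}{t^2}+t^{-5/2}.
\]
The localization of the data is used only in the following lemma.

\begin{lemma}\label{Lfar}
Let $\delta>0$, and let $f(t)$ be the integral of $(v-1)^2+u^2+r^2$ over $\{x<-2c_0t\}\cup\{x>st+\delta\sqrt t\}$. Then $tf(t)$ is bounded and integrable on $(T_0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{enu} and \eqref{enw}, $e=\frac14(u^2+w^2)+Q(v|1)$ satisfies
\[
 e_t+\big[u(p-1)-\tfrac12ug\big]_x+\tfrac12(vg^2+\gamma pr^2)=0 .
\]
Using truncated weights, we see that $\int x^2e\,dx$ stays finite. On $x>st+\delta\sqrt t/2$, the flux is at most $(c_0+o(1))e+Ce^{1/2}(|g|+|r|)$ in absolute value. Let $k_0(\eta)=(1+e^{-\beta\eta})^{-1}$ and $k_j(\eta)=\int_{-\infty}^\eta k_{j-1}$, so that $k_{j-1}\leq\beta k_j$. Put $f_j=\int_0^\infty k_j(x-st-\delta\sqrt t)e\,dx$. Since $s>c_0$, we obtain for small $\beta$
\[
 f_j'+f_{j-1}/C\leq C\exp(-\sqrt t/C)\qquad(j=1,2).
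\]
The right-hand side accounts for $0\leq x\leq st+\delta\sqrt t/2$. The case $j=2$ gives $f_1\in L^1$. The case $j=1$, multiplied by $t$, then gives $tf_1\in L^\infty$ and $tf_0\in L^1$. On $x<0$, use the weights $k_j(-x-2c_0t)$.
\end{proof}

\subsection{Energy Estimates near the Rarefaction Wave}
Let $\zeta_0$ be a cutoff between $1/4$ and $1/8$, and $\zeta_1$ a cutoff between $1/2$ and $1/4$. Put
\[
 \varrho=r-\bar r,\qquad D_0=\|\zeta_0(\psi_x,\varrho)\|^2,\qquad D_1=\|\zeta_1(\psi_{xx},\varphi_{xx},r_x)\|^2 .
\]

\begin{lemma}\label{L01}
The functions $D_0$, $D_1$ and $E_1\leq C(D_0+t^{-2})$ are integrable. There are bounded functions $Y_0\asymp\|\zeta_0(\q,\varrho)\|^2$ and $Y_1\asymp\|\zeta_1(\q_x,r_x)\|^2$ such that
\begin{align}
 Y_0'+D_0/C&\leq C\big(t^{-5/4}Y_0^{1/2}+t^{-2}+t^{-1}\|\q\|_{L^2(-c_Lt/4,0)}^2\big),\label{Y0}\\
 Y_1'+2Y_1/t+D_1/C&\leq C(Y_1^{2/3}E_1+\cS).\label{Y1}
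\end{align}
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{pert},
\[
 \big(\tfrac12\varrho^2-\psi\varrho\big)_t+[\psi(g-\bar g)]_x+\gamma p\varrho^2=\psi_x(g-\bar g)-\gamma(p-\bar p)\bar r\varrho+(\psi-\varrho)\bar r_t-\psi\bar g_x-\bar c\varrho R .
\]
Multiplying by $\zeta_0^2$ and using \eqref{fan} and \eqref{unif}, we get
\[
 \frac d{dt}\int\zeta_0^2\big(\tfrac12\varrho^2-\psi\varrho\big)dx+\|\zeta_0\varrho\|^2/C\leq C\big(\|\zeta_0\psi_x\|^2+t^{-5/4}\|\zeta_0\psi\|+t^{-2}\big).
\]
Since $\|\psi_x\|^2\leq CD$, this shows that $D_0\in L^1$. Adding a large multiple of \eqref{left}, multiplied by $\zeta_0^2$, gives \eqref{Y0}. The bound on $E_1$ follows from $\varphi_x=v\varrho+\bar r\varphi$.

At the next order, we have
\begin{align*}
 \tfrac12(\psi_x^2+c^2\varphi_x^2)_t-(\psi_x\psi_t)_x&=-\psi_{xx}(\psi_t-c^2\varphi_x)+c^2\varphi_xR_x+cc'u_x\varphi_x^2,\\
 \big(\tfrac12r_x^2-\psi_xr_x\big)_t+(\psi_xg_x)_x&=\psi_{xx}g_x-r_x(\gamma pr+\bar p_x+\bar cR)_x .
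\end{align*}
Let $\mathcal C=\int\zeta_1^2|\q_x|^3dx$. Since $\q_x$ is bounded, each of the four functions
\[
 \psi_t-c^2\varphi_x-\frac{\psi_{xx}}v,\quad g_x-\frac{\psi_{xx}}v,\quad (\gamma pr+\bar p_x+\bar cR)_x-\gamma pr_x,\quad \varphi_{xx}-vr_x,
\]
multiplied by $\zeta_1$, has squared norm at most $C(\mathcal C+\cS)$. Multiply both identities by $\zeta_1^2$, and add the second to a large multiple of the first. This gives $Y_1'+D_1/C\leq C(\mathcal C+\cS)$. Moreover, for any $\eta>0$,
\[
 \mathcal C\leq C\|\zeta_1\q_x\|^{3/2}\|(\zeta_1\q_x)_x\|^{1/2}E_1^{1/2}\leq\eta(D_1+\cS)+C_\eta\|\zeta_1\q_x\|^2E_1^{2/3},
\]
and $\|\zeta_1\q_x\|^2\leq CY_1^{2/3}E_1^{1/3}$. Since $Y_1\leq C(E_1+D_1)$, we may add $2Y_1/t$ on the left. This proves \eqref{Y1}. Finally, $Y_0$ and $Y_1$ are bounded by \eqref{unif}, so \eqref{Y1} gives $D_1\in L^1$.
\end{proof}

\subsection{The Sound Emitted by the Rarefaction Wave}
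We use the modified Riemann invariants
\[
 z=u-\tfrac12r-\Lambda(v),\qquad W=u-\tfrac12r+\Lambda(v).
\]
By \eqref{basic}, $z_t+cz_x=\frac12(g_x-cr_x)$ and $W_t-cW_x=\frac12(g_x+cr_x)$. Equivalently,
\begin{equation}\label{zW}
 z_t+cz_x=\Big(\frac{2z_x+r_x}{4v}\Big)_x+\frac{c_xr}2,\qquad W_t-cW_x=\Big(\frac{2W_x+r_x}{4v}\Big)_x-\frac{c_xr}2 .
\end{equation}
The integrating factor $\alpha(v)=c^{-1/2}$ satisfies $(c\alpha)'=-c\alpha'$, so that
\begin{equation}\label{alpha}
 \alpha_t+(c\alpha)_x=\alpha'(z_x+\tfrac12r_x),\qquad \alpha_t-(c\alpha)_x=\alpha'(W_x+\tfrac12r_x).
\end{equation}

Inside the rarefaction wave, $c=|x|/t$ and $c_xr/2=-1/((\gamma+1)|x|t)$. The product $xt$ is constant along the characteristics $dx/dt=c$. Integrating the source along them leads to the Lipschitz function
\begin{equation}\label{zbar}
 \bar z(x,t)=
 \begin{dcases}
 0, & x\leq-c_0t,\\
 -\frac1{\gamma+1}\Big(\frac1{|x|}-\frac1{\sqrt{c_0|x|t}}\Big), & -c_0t\leq x\leq-c_Lt,\\
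 -\frac{K(c_L+s)}{c_Lt-x}, & -c_Lt\leq x\leq0 .
 \end{dcases}
\end{equation}
Its continuity at $x=-c_Lt$ is exactly the definition \eqref{K} of $K$. We have $\|\bar z\|^2\leq C/t$ and $\|\bar z_x\|^2\leq Ct^{-3}$. The function $\bar z_t+\bar c\bar z_x-\bar c_x\bar r/2$ vanishes outside the two strips and is $O(t^{-2})$ in them. Hence $Z=z-\bar z$ satisfies, on $\Delta_{1/2}$,
\begin{equation}\label{Z}
 Z_t+cZ_x=\Big(\frac{2Z_x+2\bar z_x+r_x}{4v}\Big)_x+O(\varphi_x^2)+S_2,\qquad \|S_2\|\leq C\big(t^{-1}E_1^{1/2}+t^{-7/4}\big).
\end{equation}
Put
\[
 \zeta_2=\big(\min\{-x/t,2c_0\}-c_L/2\big)_+,\qquad Y_2=\int\zeta_2^2\alpha Z^2dx,\qquad D_2=\|\zeta_2Z_x\|^2 .
\]

\begin{lemma}\label{LZ}
We have
\[
 Y_2'+\frac{15}{8t}Y_2+D_2/C\leq\lambda Y_2+C(D_1+Y_2^{2/3}E_1+\cS).
\]
\end{lemma}

\begin{proof}
All norms are taken on $\Delta_{1/2}$. There $Z=o(1)$ and $t^{-2}\|Z\|^2\leq C\cS$. By Lemma~\ref{L01}, $\|r\|_\infty^2+\|Z_x\|^2+\|Z\|_\infty^4\leq\lambda$. Multiply \eqref{Z} by $2\zeta_2^2\alpha Z$ and use \eqref{alpha}. Let $\eta>0$ be small.

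For $c_L/2<-x/t<2c_0$, we have
\begin{equation}\label{transport}
 (\partial_t+c\partial_x)\zeta_2^2=-2\zeta_2^2/t-(2c+c_L)\zeta_2/t .
\end{equation}
The first term gives the damping $2Y_2/t$. It is missing on $x<-2c_0t$, at a cost of $Cf/t\leq C\cS$ by Lemma~\ref{Lfar}.

Integrate by parts the viscous term and the term $\frac12\zeta_2^2\alpha'Z^2r_x$. Together they contribute at most
\[
 -D_2/C+C\big(D_1+\|\bar z_x\|^2+t^{-2}\|Z\|^2+\|r\|_\infty^2Y_2\big).
\]
The term $\zeta_2^2\alpha'Z^2\bar z_x$ contributes at most $Ct^{-2}Y_2$.

Next, $\int\zeta_2^2\alpha'Z^2Z_x\,dx=-\frac13\int(\zeta_2^2\alpha')_xZ^3dx$. The part with $(\zeta_2^2)_x$ is absorbed by the second term of \eqref{transport}. The part with $\bar v_x$ is $o(1)Y_2/t$. The part with $\varphi_x$ is at most
\[
 CE_1^{1/2}\|Z\|_\infty Y_2^{1/2}\|\zeta_2Z\|_\infty\leq(\lambda Y_2)^{3/4}\|(\zeta_2Z)_x\|^{1/2}\leq\eta(D_2+\cS)+\lambda Y_2 .
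\]
Finally, the sources contribute at most
\[
 CY_2^{1/2}\big(E_1^{3/4}D_1^{1/4}+\|S_2\|\big)\leq\eta Y_2/t+C(D_1+Y_2^{2/3}E_1+\cS).\qedhere
\]
\end{proof}

\subsection{Transmission at the Point Mass and Reflection at the Shock}
We now work on $x>-7c_Lt/8$. Let $(\hat v,\hat p)=(v-v_L,p-p_L)$ for $x<0$, and $(\hat v,\hat p)=(v-v_R,p-p_R)$ for $x>0$. Put $\kappa=K/(1-v_R)$ and $x_\pm=st\pm\delta\sqrt t$, where $\delta>0$ will be small. Define
\[
 b=\frac xt\quad(x<0),\qquad b=\Big(s-\frac\kappa t\Big)\min\Big\{\frac x{x_-},1\Big\}\quad(x>0),
\]
and
\begin{gather*}
 B=\hat u+b\hat v+K/t,\qquad P=b\hat w-\hat p-sK/t,\qquad J=u_x+bv_x,\qquad I=u_t+bu_x,\\
 A=P+J/v=b\hat u-\hat p+g-sK/t,\qquad U=|A|+|B|+|P| .
\end{gather*}
At the point mass, $I=V'$, $\jump A=mV'$, and
\[
 B(\pm0,t)=B_0(t):=V(t)-V_\infty+K/t
\]
is the quantity that we want to estimate. For $x>x_-$, \eqref{RH} gives $B=u+b(v-1)$ and $P=bw-(p-1)$. With $b=s$, these expressions and $J$ vanish on every translate of the shock profile. Since $\xi-x_-\to\infty$, \eqref{conv} and \eqref{convx} show that $U=o(1)$, and that $\hat v=o(1)$ on $x<x_-$.

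From \eqref{basic}, we compute $B_x=J+b_x\hat v$, $A_x=I+b_x\hat u$, and
\begin{equation}\label{BP}
 B_t=A_x-B/t+F_1,\qquad P_t=c^2B_x-P/t+F_2,\qquad J_t=I_x-J/t+F_3,
\end{equation}
where
\begin{gather*}
 F_1=(t^{-1}-b_x)\hat u+(b_t+b/t)\hat v,\qquad F_2=-c^2b_x\hat v-\hat p/t+(b_t+b/t)\hat w,\\
 F_3=(t^{-1}-b_x)u_x+(b_t+b/t)v_x .
\end{gather*}
On $x<x_-$, we have $b_x=1/t+O(t^{-3/2})$ and $b_t=-b/t+O(t^{-3/2}b)$. With $G=|\hat v|+|\hat u|+|b\hat w|+|g|$, we therefore have
\begin{equation}\label{F}
\begin{aligned}
 |F_1|+|F_2|+|F_3|&\leq C(t^{-3/2}G+\hat v^2/t)&&(x<x_-),\\
 (F_1,F_2,F_3)&=(B,P,J)/t+\kappa t^{-2}(v-1,w,v_x)&&(x>x_-).
\end{aligned}
\end{equation}
We also note that
\begin{equation}\label{invert}
 bB-A=b^2\hat v+\hat p-g+O(1/t).
\end{equation}
Since $c^2-b^2\geq1/C$ on $x<x_-$, this implies
\begin{equation}\label{G}
 G\leq C(U+|g|+1/t)\qquad(x<x_-).
\end{equation}

Let $\omega$ be a smooth nondecreasing function of $x/t$, equal to $0$ on $\Delta_{7/8}$ and to $1$ outside $\Delta_{3/4}$. Fix $M_0>0$ with $c(v^s(M_0))<s$. Let $\varpi$ be a smooth nondecreasing function of $x-\xi$ which rises from $0$ to $1$ on $[M_0,M_0+1]$. Put
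\[
 D_3=\int\big[\omega^2(A_x^2+B_x^2+J^2)+\varpi'(A^2+B^2)\big]dx+V'^2 .
\]

\begin{lemma}\label{Lconf}
If $\delta$ is small and $T_0$ is large, there is $Y_3\asymp\|\omega U\|^2+B_0^2$ such that
\[
 Y_3'+\frac{15}{8t}Y_3+D_3/C\leq\lambda Y_3+C(Y_2/t+\cS).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the energy.} Let $\tilde c=c_L$ for $x<0$ and $\tilde c=c(v^s(x-\xi))$ for $x>0$. Then $c/\tilde c=1+o(1)$ and $(\tilde c^{-2})_t\leq0$. Put
\[
 e_0=\tfrac12(B^2+P^2/\tilde c^2),\qquad e_1=JP+J^2/(2v).
\]
By \eqref{BP},
\begin{align}
 (e_0)_t-(AB)_x+\frac{JB_x}v+\frac{2e_0}t&\leq\Big(\frac{c^2}{\tilde c^2}-1\Big)PB_x+BF_1+\frac{PF_2}{\tilde c^2},\label{e0}\\
 (e_1)_t-(AI)_x+A_xI&=c^2JB_x-\frac{gJ^2}{2v}-\frac{(A+P)J}t+JF_2+AF_3.\label{e1}
\end{align}

The first term on the right of \eqref{e0} is cubic, but away from the shock it cannot be absorbed. We cancel it with an entropy. Let $(v_\bullet,u_\bullet)$ be $(v_L,V_\infty)$ for $x<0$, $(v_R,V_\infty)$ for $0<x<\xi$, and $(1,0)$ for $x>\xi$. Put $c_\bullet=c(v_\bullet)$. In each case, $|b^2-c_\bullet^2|\geq1/C$. For fixed $b$, the functions
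\[
 \mathsf B=u-u_\bullet+b(v-v_\bullet),\qquad \mathsf P=b(u-u_\bullet)-p(v)+p(v_\bullet)
\]
are therefore coordinates on the state space near $(v_\bullet,u_\bullet)$. Let $\mathsf c(\mathsf B,\mathsf P)$ be the sound speed in these coordinates. The function
\[
 \mathsf e=(1+b^2/c_\bullet^2)\big(\tfrac12(u-u_\bullet)^2+Q(v|v_\bullet)\big)+2b(u-u_\bullet)(v-v_\bullet)
\]
has quadratic part $\frac12(\mathsf B^2+\mathsf P^2/c_\bullet^2)$ and satisfies $\mathsf e_{vv}=c^2\mathsf e_{uu}$. Thus there is $\mathsf f$, vanishing at the base point, with
\[
 d\mathsf f=\mathsf e_v\,du+c^2\mathsf e_u\,dv=\mathsf e_{\mathsf B}\,d\mathsf P+\mathsf c^2\mathsf e_{\mathsf P}\,d\mathsf B .
\]
Put $\Gamma=\mathsf e-\frac12(\mathsf B^2+\mathsf P^2/c_\bullet^2)$ and $\Gamma^*=\mathsf f-\mathsf B\mathsf P$. They are smooth in $(\mathsf B,\mathsf P,b)$ and vanish to third order at $\mathsf B=\mathsf P=0$. Moreover,
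\begin{equation}\label{Gamma}
 d\Gamma^*=\Gamma_{\mathsf B}\,d\mathsf P+\big[\mathsf c^2\Gamma_{\mathsf P}+(\mathsf c^2/c_\bullet^2-1)\mathsf P\big]d\mathsf B,\qquad \Gamma^*=0\ \text{ if }b=0 .
\end{equation}

For $M>M_0+1$, let $\vartheta$ be a smooth function of $x-\xi$ with values in $[0,1]$, equal to $0$ for $|x-\xi|\leq M$ and to $1$ for $|x-\xi|\geq M+1$. Define
\[
 Y_3=\int\big[(\omega^2+\eps_0\varpi)(e_0+\vartheta\Gamma(B,P))+\eps_0\omega^2e_1\big]dx+\frac m2B_0^2 .
\]
The small constant $\eps_0$ will be independent of $\delta$ and $M$. Then $Y_3\asymp\|\omega U\|^2+B_0^2$ for large $t$.

We call a term \emph{negligible} if, for any given $\eta>0$, it is at most
\[
 \eta(D_3+Y_3/t)+\lambda Y_3+C(Y_2/t+\cS)
\]
when $\delta$ is small, $M$ is large, and then $T_0$ is large.

\emph{Step 2: two negligible integrals.} We claim that
\begin{equation}\label{neg}
 t^{-2}\int_{x<x_-}\omega^2G^2dx\qquad\text{and}\qquad\int_{|x-\xi|>M}\omega^2U^2g^2dx
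\end{equation}
are negligible. Where $\theta\geq1/2$, the integral of $\omega^2g^2$ is at most $CD$. Where $\chi\geq1/2$, we have $|g|\leq C(|J|+|r|)$ and $|r|\leq C(|y_x|+|\rho_x|)$, so $r^2\leq C|ry_x|+C\min\{r^2,\rho_x^2\}$. Thus
\[
 g^2\leq CJ^2+C|ry_x|\bm1_{x>0}+k,\qquad k\geq0,\quad\int k\,dx\leq\min\{\lambda,C\}.
\]
By \eqref{tight}, $\int_0^{x_-}|y_x|\,dx\leq Ct^{-1/2}$. So \eqref{G} gives
\begin{equation}\label{G2}
 \int_{x<x_-}\omega^2G^2dx\leq C(Y_3+\lambda+t^{-1/2}),
\end{equation}
which settles the first integral. For the second, the definition of $D_3$ gives
\begin{equation}\label{hardy}
 A^2+B^2\leq C(1+|x-\xi|)D_3\qquad(x>0).
\end{equation}
Note that $U\leq C(|A|+|B|+|J|)$ and that $|g|+|r|\leq Ce^{-M/C}+o(1)$ for $|x-\xi|>M$. Hence the terms containing $J^2$ are at most $\eta D_3$. The same holds for the term $(A^2+B^2)|ry_x|$, by \eqref{hardy} and \eqref{tight}. The remaining term is at most
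\[
 C\|\omega(A,B)\|_\infty^2\min\{\lambda,C\}\leq CY_3^{1/2}(D_3+\cS)^{1/2}\lambda^{1/2}.
\]
This proves the claim.

\emph{Step 3: the lower order terms.} We show that $\int\omega^2U(|F_1|+|F_2|+|F_3|)\,dx$ is negligible. On $x<x_-$, \eqref{F} and \eqref{G} bound the integrand by
\[
 \omega^2\big[(\eta+o(1))U^2/t+CU^2g^2+C_\eta t^{-2}G^2\big],
\]
and Step 2 applies. On $x>x_-$, we use
\[
 \frac1t\int_{x_-}^{x_+}(A^2+B^2)\,dx\leq\frac{C\delta}{\sqrt t}(Y_3D_3)^{1/2}\leq C\delta(D_3+Y_3/t),\qquad \frac1t\int_{x_+}^\infty(B^2+P^2)\,dx\leq\frac{Cf}t .
\]
Also, $\|(v-1,w,v_x)\|_{L^2(x_-,\infty)}\leq Ct^{1/4}$. So the terms with $\kappa$ contribute at most $Ct^{-7/4}Y_3^{1/2}\leq\eta Y_3/t+Ct^{-5/2}$.

By Young's inequality, $t^{-1}\int\omega^2U|J|\,dx$, $B_0^2/t\leq C(Y_3D_3)^{1/2}/t$ and $|B_0|/t^2$ are negligible as well.

\emph{Step 4: the cubic term.} On $|x-\xi|\leq M+1$, the term $(c^2/\tilde c^2-1)PB_x$ and all terms of size $U^3$ contribute $o(1)D_3$, by \eqref{hardy}. On $|x-\xi|\geq M$, $v$ is close to $v_\bullet$. We use \eqref{invert} for $x<\xi$, and $bB-A=b^2(v-1)+p-1-g$ for $x>\xi$. They give
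\[
 c^2=\mathsf c^2(B,A)+O(|g|+1/t),\qquad\text{while}\qquad \tilde c=c_\bullet+O(e^{-|x-\xi|/C}).
\]
Since $P=A-J/v$, \eqref{BP} and \eqref{Gamma} show that
\begin{multline*}
 \Big|\Gamma(B,P)_t+\Big(\frac{c^2}{\tilde c^2}-1\Big)PB_x-\Gamma^*(B,A)_x\Big|\leq o(1)|J|(|A_x|+|B_x|)\\
 +CU\big(|g|+t^{-1}+e^{-|x-\xi|/C}\big)|B_x|+CU^2\big(U/t+|F_1|+|F_2|\big).
\end{multline*}
The right-hand side is negligible, by Steps 2 and 3 and \eqref{hardy}. The flux $\Gamma^*$ vanishes at $x=\pm0$, where $b=0$.

\emph{Step 5: the incoming sound.} On $\Delta_{3/4}\setminus\Delta_{7/8}$, we have $(\omega^2)_t=-b(\omega^2)_x$. The derivatives of $\omega$ produce the integral of
\[
 (\omega^2)_x\big[-AB-be_0-\eps_0(AI+be_1)+O(U^3)\big].
\]
The term with $AI$ is at most $\eta\omega^2I^2+Ct^{-2}A^2$, which is negligible. Put $B_\pm=\frac12(B\pm P/c_L)$. Then
\[
 -PB-be_0=(c_L-b)B_-^2-(c_L+b)B_+^2,\qquad c_L+b\geq c_L/8 .
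\]
The rest of the bracket is therefore at most $C(B_-^2+J^2)-(B^2+P^2)/C$. By the last line of \eqref{zbar},
\[
 2B_-=\Big(1-\frac b{c_L}\Big)(\hat u-c_L\hat v)+\frac{K(c_L+s)}{c_Lt}+O(|r|+\hat v^2)=\Big(1-\frac b{c_L}\Big)Z+O(|r|+\hat v^2).
\]
This is where the value of $K$ is used. By \eqref{G}, $\hat v^4\leq o(1)(B^2+P^2)+C(|\q_x|^2+t^{-4})$. Hence the rest of the bracket is at most $C(Z^2+|\q_x|^2+t^{-4})$. Since $0\leq(\omega^2)_x\leq C/t$, its contribution is negligible.

\emph{Step 6: conclusion.} The terms at $x=0$ add up to $-mKB_0/t^2-\eps_0mV'^2$. The derivatives of $\varpi$ produce
\[
 \eps_0\varpi'(-AB-\xi'e_0)\leq\eps_0\varpi'\big(CJ^2-(A^2+B^2)/C\big),
\]
because $\xi'\to s>c(v^s(M_0))\geq\tilde c$ on the support of $\varpi'$. The differences $B_x-J$ and $A_x-I$ vanish on $x>x_-$ and are $O(G/t)$ on $x<x_-$. By Step 2, for small $\eps_0$, these terms and the quadratic derivative terms of \eqref{e0} and \eqref{e1} give $-D_3/C$ up to negligible terms. This constant $C$ is independent of $\delta$ and $M$. By Step 3, the term $2e_0/t$ gives $-2Y_3/t$ up to negligible terms. Choosing $\eta$ small completes the proof.
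\end{proof}

We now combine the last three lemmas. For $T\geq T_0$, put
\[
 \mu_T(t)=\min\{t/T,1\}^{7/4},\qquad d(T)=\int_{T_0}^\infty\mu_T^{1/3}E_1\,dt,\qquad \Sigma(T)=d(T)^3+T^{-1}.
\]
Since $E_1\in L^1$, the function $d$ decreases to zero. Let $Y=Y_1+Y_2+Y_3$ and
\[
 \mathcal R(T)=\sup_{t\geq T}Y(t)+\int_T^\infty\big(Y/t+D_1+D_2+D_3\big)\,dt .
\]

\begin{proposition}\label{Pcubic}
We have
\begin{equation}\label{cubic}
 \mathcal R(T)\leq C\Big(d(T)^3+T^{-3/2}+\int_{T_0}^\infty\frac{\mu_TE_0}{t^2}\,dt\Big)\leq C\Sigma(T).
\end{equation}
\end{proposition}

\begin{proof}
Choose $1\ll M_2\ll M_1$. Then $\tilde Y=M_1Y_1+M_2Y_2+Y_3$ satisfies
\[
 \tilde Y'+\frac{29}{16t}\tilde Y+(D_1+D_2+D_3)/C\leq\lambda\tilde Y+C(\tilde Y^{2/3}E_1+\cS).
\]
Multiply by $\mu_T\exp(-\int_{T_0}^t\lambda)$ and integrate, noting that $\mu_T'\leq\frac7{4t}\mu_T$. The number $\bar Y=\sup\mu_T\tilde Y$ is finite by \eqref{unif}. We have $\int\mu_T\tilde Y^{2/3}E_1\,dt\leq\bar Y^{2/3}d(T)$. Since $\mu_T/t\leq\mu_T^{1/3}/T$, we also have $\int\mu_TE_1t^{-1}dt\leq d(T)/T\leq d(T)^3+T^{-3/2}$. Young's inequality gives \eqref{cubic}.
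\end{proof}

\subsection{Decay near the Rarefaction Wave}
So far, we know only that $d(T)\to0$. To obtain a rate, we estimate $\Xi=W-2\bar u$ in a norm close to $L^1$. For $\eps>0$, let $H$ be the function with
\[
 H(0)=H'(0)=0,\qquad H''(\Xi)=\bm1_{|\Xi|<\eps}.
\]
Then $H\asymp\min\{\Xi^2,\eps|\Xi|\}$, $|H'|=\min\{|\Xi|,\eps\}$ and $H-\Xi H'=-\frac12H'^2$. Let $\zeta_3$ be a cutoff between $3/4$ and $5/8$, and put
\[
 \Phi_\eps(t)=\int\zeta_3\alpha H(\Xi)\,dx,\qquad \mathfrak m(t)=\int_{-2c_0t}^{-3c_Lt/4}|\Xi|\,dx .
\]

\begin{lemma}\label{Lhuber}
For $t\geq T\geq T_0$, with $C$ independent of $\eps$,
\begin{equation}\label{Phi}
 \Phi_\eps(t)\leq C\big[\eps(\mathfrak m(T)+\log t)+\Sigma(T)\big].
\end{equation}
\end{lemma}

\begin{proof}
Norms are taken on $\Delta_{5/8}$. There $\|\Xi_x\|^2+\|\Xi\|_\infty^4\leq\lambda$ and $\|r\|^2\leq\lambda+C/t$. By \eqref{zW} and \eqref{alpha},
\begin{multline*}
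 (\alpha H)_t-(c\alpha H)_x=2\bar u_x\big[\alpha'H+\alpha(c-\bar c)H'\big]+\alpha'H\Xi_x+\tfrac12\alpha'Hr_x\\
 +\alpha H'\Big(\frac{2\Xi_x+r_x}{4v}\Big)_x+\alpha H'\Big[2\bar cR+\Big(\frac{\bar u_x}v\Big)_x-\frac{c_xr}2\Big].
\end{multline*}
We treat the five terms on the right in turn.

Since $\Lambda(v)=\bar u+\frac12(\Xi-z)$, we have $\alpha(c-\bar c)=-\alpha'(v)(\Xi-z)+O(\Xi^2+z^2)$, where $\alpha'>0$. Also, $H-\Xi H'+zH'\leq\frac12z^2$. So the first term is at most $C(z^2+|\Xi|H)/t$.

For the second term, regard $\alpha'$ as a function $\tilde\alpha$ of $\Lambda(v)$, and put $\Psi(\Xi,a)=\int_0^\Xi\tilde\alpha(a+\eta/2)H(\eta)\,d\eta$. Then
\[
 \alpha'H\Xi_x=\Psi(\Xi,\bar u-z/2)_x-\Psi_a\,(\bar u_x-z_x/2),\qquad |\Psi|+|\Psi_a|\leq C|\Xi|H .
\]
Up to a derivative, this is at most $C(|\Xi|/t+\Xi^4)H+Cz_x^2$.

Up to derivatives, the third and fourth terms add up to at most $Cr_x^2+C\eps|r|(|r|+|\Xi_x|+|r_x|)$. Here we used $0\leq H''\leq1$ and $H+|H'|\leq C\eps$. By \eqref{fan}, the integral of the fifth term is at most $C\eps(\lambda+1/t)$.

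The derivatives of $\zeta_3$ contribute at most $C/t$ times the integral of $\Xi^2+\Xi_x^2+r_x^2$ over $\Delta_{5/8}\setminus\Delta_{3/4}$. By \eqref{G}, the integral of $\Xi^2$ over this set is at most $C(Y+1/t)$. Since $\lambda^{1/4}/t$ is integrable, we arrive at
\[
 \Phi_\eps'\leq\lambda\Phi_\eps+C\eps(\lambda+1/t)+C\big(Y/t+D_1+D_2+\lambda/t+t^{-2}\big),
\]
with $\lambda$ independent of $\eps$. By Lemma~\ref{Lfar}, $\Phi_\eps(T)\leq C(\eps\mathfrak m(T)+Y(T)+1/T)$. Gronwall's inequality and \eqref{cubic} give \eqref{Phi}.
\end{proof}

\begin{proposition}\label{Pdecay}
For every $\eps>0$, we have $\mathcal R(T)\leq CT^{-3/2+\eps}$.
\end{proposition}

\begin{proof}
\emph{Step 1: two recursive inequalities.} We have $\mathfrak m(t)\leq C(\Phi_\eps(t)/\eps+\eps t)$. Taking $\eps=(\Sigma(T)/t)^{1/2}$ in \eqref{Phi} gives
\begin{equation}\label{mass}
 \mathfrak m(t)\leq C\big[\mathfrak m(T)+\log t+(t\Sigma(T))^{1/2}\big]\qquad(t\geq T).
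\end{equation}
Next, let $\mathcal E(t)=\sup_{\tau\geq t}Y_0(\tau)+\int_t^\infty D_0\,d\tau$. We claim that
\begin{equation}\label{nash}
 \mathcal E(t)\leq C\big[\Sigma(T)+(\mathfrak m(T)+\log t)^2t^{-1/2}\big]\qquad(t\geq T^2).
\end{equation}
Let $t\geq2T$, and write $\Sigma=\Sigma(T)$ and $\mathfrak n=\mathfrak m(T)+\log t$. With $\eps=\Sigma/\mathfrak n$, \eqref{Phi} gives $\Phi_\eps\leq C\Sigma$ on $[T,t]$. Note that $\Xi^2\leq CH+C(|\Xi|-\eps)_+^2$ and $(|\Xi|-\eps)_+\leq H/\eps$. Apply Nash's inequality $\|k\|^2\leq C\|k\|_{L^1}^{4/3}\|k_x\|^{2/3}$ to $k=(|\Xi|-\eps)_+$ on $\Delta_{3/4}$. On $[t/2,t]$, we get
\[
 \|\Xi\|_{L^2(\Delta_{3/4})}^2\leq C\Sigma+C\mathfrak n^{4/3}(D_0+D_1+t^{-2})^{1/3}.
\]
Choose $\tau\in[t/2,t]$ at which $D_0+D_1\leq C(\mathcal E(t/2)+\Sigma)/t$ and $D\leq C/t$. Use $|\q|\leq C(|\Xi|+|z|+|r|)$ on $\Delta_{3/4}$, and \eqref{G} on the rest of $x<0$. Then
\[
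 Y_0(\tau)\leq C\Sigma+C\mathfrak n^{4/3}t^{-1/3}(\mathcal E(t/2)+\Sigma)^{1/3}.
\]
By \eqref{G}, the last term in \eqref{Y0} is at most $C(Y_3+D+1/t)/t$. Integrating \eqref{Y0} from $\tau$ therefore gives $\mathcal E(t)\leq C(Y_0(\tau)+\Sigma+t^{-1/2})$. By Young's inequality,
\[
 \mathcal E(t)\leq\tfrac14\mathcal E(t/2)+C(\Sigma+\mathfrak n^2t^{-1/2}).
\]
Iterating down to a time in $[T,2T]$ leaves the remainder $C(T/t)^2$. This proves \eqref{nash}.

\emph{Step 2: a first rate.} By \eqref{unif}, $\mathfrak m(T)\leq C\sqrt T$. So \eqref{nash} gives $\mathcal E(T^{5/2})\leq C(d(T)^3+T^{-1/4})$. Splitting the integral that defines $d(T^{11/4})$ at $t=T^{5/2}$, we obtain
\[
 d(T^{11/4})\leq C\big(T^{-7/48}+\mathcal E(T^{5/2})\big)\leq C\big(d(T)^3+T^{-1/8}\big).
\]
The function $\tilde d(T)=\max\{d(T),T^{-1/24}\}$ decreases to zero. Since $3>11/4$, it follows that $\tilde d(T^{11/4})\leq\tilde d(T)^{11/4}$ for all large $T$. Iteration and monotonicity give $d(T)\leq CT^{-\beta}$ for some $\beta>0$.

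\emph{Step 3: improving the rate.} Suppose that $d(T)\leq CT^{-\beta}$ with $0<\beta<1/3$, and let $0<a<1$. By \eqref{mass},
\[
 \mathfrak m(t)\leq C\big(\mathfrak m(t^a)+t^{(1-3a\beta)/2}\big).
\]
Starting from $\mathfrak m(t)\leq C\sqrt t$, finitely many iterations give $\mathfrak m(t)\leq Ct^{(1-3a\beta)/2}$. Then \eqref{nash} with $T=\sqrt t$ gives $\mathcal E(t)\leq Ct^{-3a\beta/2}$. Since $3a\beta/2<7/12$, a dyadic summation gives $d(T)\leq CT^{-3a\beta/2}$.

Repeating this step finitely many times with $a$ close to $1$, we find that $d(t)+E_0(t)\leq Ct^{-\beta}$ for every $\beta<1/2$. The first inequality in \eqref{cubic} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
We first prove the mean square estimate. Let $\zeta$ be a smooth function of $x/t$ with $0\leq\zeta\leq1$, equal to $1$ for $|x|\leq c_Lt/4$ and to $0$ for $|x|\geq c_Lt/2$. Put $\mathcal M=\int_{-\infty}^0\zeta BP\,dx$, so that $|\mathcal M|\leq CY_3$. On $x<0$, we have $F_1=0$ and $F_2=O(\hat v^2/t)$. By \eqref{BP},
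\[
 (BP)_t=\tfrac12(A^2+c_L^2B^2)_x-JA_x/v+(c^2-c_L^2)BB_x-2BP/t+BF_2 .
\]
Hence
\[
 \tfrac12c_L^2B_0^2\leq\mathcal M'+C(D_3+Y_3/t)+C\int_{-c_Lt/2}^0\hat v^2(B^2+t^{-2})\,dx .
\]
On this interval, $B^2\leq C((Y_3D_3)^{1/2}+Y_3/t)$ and $\|\hat v\|^2\leq C(Y_3+\min\{\lambda,1\}+1/t)$. The last integral is therefore at most
\[
 C\big(D_3+Y_3/t+Y_3^3+\lambda Y_3+\lambda t^{-2}+t^{-3}\big).
\]
Proposition~\ref{Pdecay} now gives $\int_T^\infty B_0^2\,dt\leq CT^{-3/2+\eps}$, which is the second estimate in \eqref{law}.

For the pointwise estimate, note that $u_x=J-bvr$ and $u_t=I-bu_x$. Thus the equation $r_t+\gamma pr=u_t$ becomes $r_t+v(c^2-b^2)r=I-bJ$. On the support of $\zeta_t$, we have $|b|\geq1/C$ and hence $|r|\leq CG$. By \eqref{G2},
\[
 \frac d{dt}\|\zeta r\|^2+\|\zeta r\|^2/C\leq CD_3+Ct^{-2}(Y_3+\lambda+t^{-1/2}).
\]
Let $N_*=\|(r,u_x,u_t)\|_{L^2(|x|<c_Lt/4)}^2+V'^2$. Solving this inequality from time $T/2$ and using Proposition~\ref{Pdecay}, we obtain
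\begin{equation}\label{Nstar}
 \int_T^\infty N_*\,dt\leq CT^{-3/2+\eps}.
\end{equation}
Next, we use the identity
\[
 \tfrac12(u_t^2+c^2u_x^2)_t-(u_t\sigma_t)_x+u_{xt}^2/v=g^2u_{xt}+cc'u_x^3 .
\]
On $|x|<c_Lt/4$, we have $g^2\leq CN_*$, because $g_x=u_t-\gamma pr$. Therefore
\[
 Y_*=\int\zeta(2x/t)^2(u_t^2+c^2u_x^2)\,dx+mV'^2
\]
satisfies $Y_*\leq CN_*$ and $Y_*'\leq C(N_*^{1/2}Y_*+N_*/t)$. By \eqref{Nstar}, $\int_{t/2}^tN_*^{1/2}d\tau$ is bounded. The uniform Gronwall lemma gives $Y_*(t)\leq Ct^{-5/2+\eps}$. Finally, taking norms on $(-\sqrt t,0)$ and using \eqref{G}, we get
\[
 |V-V_\infty|\leq t^{-1/4}\|\hat u\|+t^{1/4}\|u_x\|\leq C\big(t^{-1/4}Y_3^{1/2}+t^{-1}+t^{1/4}Y_*^{1/2}\big)\leq Ct^{-1+\eps}.
\]
This proves \eqref{law} for $\nu=1$. Undoing the scaling replaces $t$ by $t/\nu$, which produces the factor $\nu$ in \eqref{K}. \qed

\end{document}
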